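\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Eternal K\"ahler-Ricci flows from a single profile]{Eternal K\"ahler-Ricci flows over Sasaki-Einstein manifolds from a single profile}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Futaki and Wang that a shrinking and an expanding K\"ahler-Ricci soliton over a Sasaki-Einstein manifold join to form an eternal flow. The flow is defined for all times at once, from one explicit monotone function, and the two solitons are its restrictions to negative and to positive times. We also give a direct construction of their complete expanding solitons.
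\end{abstract}

\keywords{Ricci soliton, Sasaki-Einstein manifold, Calabi ansatz}

\subjclass[2020]{Primary 53E30, Secondary 53C25, 53C55}

\maketitle

\section{Introduction}

A shrinking soliton generates a Ricci flow for $t<0$, and an expanding soliton generates one for $t>0$. Feldman, Ilmanen and Knopf \cite{FIK} discovered that two such flows can meet in a cone at $t=0$. Their shrinking solitons live on line bundles over projective space, and are continued by the expanding solitons of Cao \cite{Cao97} and their quotients. Futaki and Wang \cite{FW} carried this over to Sasaki-Einstein manifolds. By \cite{FOW}, their result applies over every toric Fano manifold.

The purpose of this note is to simplify the proofs of the two main theorems of \cite{FW}, which we now state. The K\"ahler cone over a Sasaki manifold $S$, without its apex, is denoted by $C(S)$.

\begin{theorem}[Futaki-Wang]\label{main1}
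Let $L$ be a positive line bundle over an $m$-dimensional Fano manifold $M$, and let $0<k<p$ be integers with $K_M=L^{-p}$. Write $Z$ for the zero section of $L^{-k}$ and $S$ for its circle bundle. Assume that $S$ has a Sasaki-Einstein structure, regular or not. Then there is a smooth K\"ahler-Ricci flow on $(L^{-k}-Z)\times\R$ which is generated by a gradient shrinking soliton for $t<0$ and by a gradient expanding soliton for $t>0$. In the regular case, where the structure comes from a K\"ahler-Einstein metric on $M$, the flow extends smoothly over $Z$ for $t<0$.
\end{theorem}

As in \cite[\S6]{FW}, it is understood in the hypothesis that $C(S)$ is biholomorphic to $L^{-k}-Z$. The proof also shows that no metric of the flow is Ricci-flat, that the metric at $t=0$ is a cone, and that the extended shrinking soliton is complete.

\begin{theorem}[Futaki-Wang]\label{main2}
If the transverse metric of a compact Sasaki manifold $S$ satisfies $\mathrm{Ric}^T=\kappa g^T$ with $\kappa<0$, then $C(S)$ carries a complete gradient expanding K\"ahler-Ricci soliton.
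\end{theorem}

Like the earlier proofs, ours uses Calabi's ansatz \cite{Calabi}, \cite{HS}, in the Sasakian form due to Futaki \cite{Fut07}. It also uses the fact, which goes back to Koiso \cite{Koiso} and Cao \cite{Cao96}, that the soliton equation is linear in the momentum profile. In \cite{FIK} and \cite{FW}, and in the related constructions of Dancer-Wang \cite{DW}, Li \cite{Li} and Cifarelli \cite{Cif}, shrinking and expanding solitons are separate problems. For Theorem \ref{main1} this means finding two profiles, proving that each is positive, and finding the asymptotics of each metric. One then computes two limits as $t\to0$ and matches them. The zero section requires a further analysis.

We use as independent variable the ratio $w$ of time to the moment map. The cone at $t=0$ then corresponds to the interior point $w=0$, and both solitons have the same profile $1-E(w)/E(-b)$, where $b>0$ is a constant and
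\[
E(w)=\int_0^\infty e^{-y}\max(1-wy,0)^{m+1}\,dy .
\]
Positivity follows because $E$ is decreasing. There are no asymptotics to compute and nothing to match. A single equation, (\ref{implicit}) below, defines the flow for all $t$, and the inverse function theorem applied to it gives smoothness both at $t=0$ and along $Z$. The metrics are those of \cite{FW}; what is new is this way of obtaining them. For Theorem \ref{main2} the gain is more modest: keeping the profile of \cite{FW} as an integral reduces the proof to two inequalities, and the scalar solitons of \cite[\S8]{FW} are not needed. Apart from the basic facts of Sasakian geometry listed in section 2, we use only calculus.

Section 2 fixes conventions and computes the Ricci form of the ansatz. In section 3 we construct eternal flows on the cone over any Sasaki-Einstein manifold. Section 4 treats the zero section and ends the proof of Theorem \ref{main1}. Theorem \ref{main2} is proved in section 5.

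\section{K\"ahler-Ricci flows and Calabi's ansatz}

Let $\rho(\omega)$ denote the Ricci form of a K\"ahler form $\omega$, and let $g=\omega(\cdot,J\cdot)$. We write the K\"ahler-Ricci flow as $\p_t\omega=-\rho(\omega)$; replacing $t$ by $t/2$ gives the normalization of \cite{FW}. A gradient K\"ahler-Ricci soliton is a K\"ahler form with
\[
\rho(\omega)+\lambda\omega=i\p\bp f ,
\]
where $\lambda$ is a constant and $\grad f$ is real holomorphic. It is shrinking if $\lambda<0$ and expanding if $\lambda>0$. To prove that a metric is complete we shall exhibit a proper function with bounded gradient.

Let $S$ be a compact Sasaki manifold of dimension $2m+1\ge3$, let $r$ be the radial function of $C(S)$, and put
\[
n=m+1 .
\]
We use the following standard facts \cite{BG}. The vector field $r\p_r$ is real holomorphic, and $Jr\p_r$ is tangent to the level sets of $r$. The form $\omega^T=i\p\bp\log r$ is the pull-back of the transverse K\"ahler form from the local leaf spaces of the foliation spanned by these two fields. If $\rho^T$ is the transverse Ricci form, then $S$ is Einstein exactly when $\rho^T=2n\,\omega^T$.

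Assume that $\rho^T=\kappa\,\omega^T$. Fix $c>0$, and put $s=c\log r$ and $\theta=i\p\bp s$. For a smooth function $u(s)$ on $\R$ define
\[
\Omega[u]=u\,\theta+u'\,i\p s\wedge\bp s .
\]
This is linear in $u$, and $\Omega[f']=i\p\bp f(s)$. In particular $\Omega[u]$ is closed.

\begin{lemma}\label{ansatz}
If $u>0$ and $u'>0$, then $\Omega[u]$ is a K\"ahler form on $C(S)$ with
\begin{equation}\label{ricci}
\rho(\Omega[u])=\Omega\big[\kappa/c-(\log(u^mu'))'\big].
\end{equation}
The field $\grad u=2\p_s$ is real holomorphic, and $|\grad u|^2=2u'$.
\end{lemma}

\begin{proof}
The symmetric form associated with $\Omega[u]$ is
\[
g=cu\,g^T+\tfrac12u'\big(ds^2+(ds\circ J)^2\big).
\]
It is positive definite and $g(\p_s,\cdot)=\frac12du$, which gives the statements on $\grad u$.

Choose holomorphic coordinates $z^0,\dots,z^m$ with $\p/\p z^0=\frac12(\p_s-iJ\p_s)$. Then $s-\operatorname{Re}z^0$ and $\theta$ involve only $z^1,\dots,z^m$, so that
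\[
\Omega[u]^n=\tfrac n4\,u^mu'\;i\,dz^0\wedge d\bar z^0\wedge\theta^m .
\]
Hence $\rho(\Omega[u])=\rho^T-i\p\bp\log(u^mu')$, and $\rho^T=\Omega[\kappa/c]$.
\end{proof}

\section{Eternal solutions on Ricci-flat K\"ahler cones}

Let $S$ be Sasaki-Einstein and take $c=2$, so that $\kappa/c=n$. By Lemma \ref{ansatz}, the forms $\omega(t)=\Omega[u(\cdot,t)]$ are a K\"ahler-Ricci flow provided that $u>0$, $u_s>0$ and
\begin{equation}\label{pde}
u_t=(\log(u^mu_s))_s-n .
\end{equation}
We shall solve this on the whole $(s,t)$-plane, with $u_s/u$ a function of $t/u$. The next lemma supplies that function.

\begin{lemma}\label{profile}
For each $\gamma\in(0,n)$ there are $b>0$ and a smooth function $\Phi<1$ on $\R$ such that
\[
\Phi'>0,\qquad \Phi(-b)=0,\qquad b\,\Phi'(-b)=\gamma ,
\]
and such that, with $q=\Phi(0)\in(0,1)$,
\begin{equation}\label{ode}
w\,(n\Phi-w\Phi'-n)=q-\Phi\qquad\text{for all }w\in\R .
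\end{equation}
\end{lemma}

\begin{proof}
With $x_+=\max(x,0)$, put
\[
E(w)=\int_0^\infty e^{-y}(1-wy)_+^n\,dy,\qquad
Q(x)=\int_0^\infty e^{-y}(1+xy)^n\,dy .
\]
Here $Q$ is a polynomial of degree $n$ with positive coefficients. For $w\le0$ we have $E(w)=Q(-w)$. For $w>0$, subtracting the integral over $y>1/w$ gives
\[
E(w)=Q(-w)-n!\,(-w)^ne^{-1/w}.
\]
The last term vanishes to infinite order as $w\to0^+$, so $E$ is smooth on $\R$. From the integral, $E>0$, $E'<0$ and $E(0)=1$. Differentiating under the integral sign and then integrating by parts, we find
\begin{equation}\label{Eode}
w\,(nE-wE')=\int_0^\infty e^{-y}\,nw\,(1-wy)_+^{n-1}\,dy=1-E .
\end{equation}

The ratio $bQ'(b)/Q(b)$ tends to $0$ as $b\to0$ and to $n$ as $b\to\infty$. Choose $b>0$ at which it equals $\gamma$, and set
\[
\Phi=1-E/Q(b).
\]
Dividing (\ref{Eode}) by $-Q(b)$ gives (\ref{ode}). The other properties are immediate.
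\end{proof}

The function $w\Phi(w)$ vanishes only at $0$ and $-b$, where its derivatives are $q$ and $-\gamma$. Hence, with $\beta=q/\gamma$, there is a smooth function $H$ on $\R$ such that
\[
\frac q{w\Phi(w)}=\frac1w-\frac\beta{w+b}+H'(w).
\]
On $(-b,\infty)$, where $\Phi>0$, put
\[
A(w)=(w+b)^{-\beta}e^{H(w)},\qquad \zeta(w)=wA(w).
\]
Then $\zeta'/\zeta=q/(w\Phi)$ for $w\ne0$, and so $\zeta'=qA/\Phi>0$ everywhere. Clearly $\zeta\to-\infty$ as $w\to-b$. Also $\zeta\to\infty$ as $w\to\infty$, because $\zeta'/\zeta>q/w$ for $w>0$. Thus $\zeta:(-b,\infty)\to\R$ is a diffeomorphism, and
\begin{equation}\label{implicit}
\zeta(w)=q\,t\,e^{-qs}
\end{equation}
defines a smooth function $w(s,t)$ on $\R^2$. We put
\[
u=e^{qs}A(w).
\]
This function is smooth and positive on $\R^2$, and $uw=qt$.

For $t\ne0$, the logarithmic derivatives of (\ref{implicit}) are $w_s=-w\Phi$ and $w_t=w\Phi/(qt)$. Since $u=qt/w$, it follows that
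\begin{equation}\label{derivs}
u_s=u\,\Phi(w),\qquad u_t=\frac{q-\Phi(w)}w .
\end{equation}
Therefore, by (\ref{ode}),
\[
(\log(u^mu_s))_s-n=(\log(u^n\Phi(w)))_s-n=n\Phi-w\Phi'-n=u_t .
\]
By continuity, both this equation and $u_s=u\Phi(w)$ hold at $t=0$ too. So $u_s>0$ and (\ref{pde}) holds on all of $\R^2$, and $\omega(t)=\Omega[u(\cdot,t)]$ is an eternal K\"ahler-Ricci flow.

The solitons can be read off from the same formulas. For $t\neq0$, (\ref{derivs}) and $uw=qt$ give $tu_t=u-u_s/q$. Applying $\Omega$ and using $\Omega[u_t]=-\rho(\omega(t))$, we obtain
\begin{equation}\label{soliton}
\rho(\omega(t))+\frac1t\,\omega(t)=i\p\bp\,\frac u{qt}.
\end{equation}
As $\grad u$ is real holomorphic, $\omega(t)$ is a gradient soliton, shrinking for $t<0$ and expanding for $t>0$. By (\ref{implicit}),
\[
u(s,t)=|t|\,u(s-q^{-1}\log|t|,\pm1)\qquad\text{for }\pm t>0 .
\]
So $\omega(t)$ is $|t|$ times the pull-back of $\omega(\pm1)$ under the flow of $\p_s$, and the two halves of $\omega(t)$ are the self-similar flows generated by $\omega(\pm1)$.

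At $t=0$ we have $w=0$ and $u=A(0)r^{2q}$. Finally, $u_t<0$ everywhere by (\ref{derivs}), since $\Phi'>0$ and $\Phi(0)=q$; hence the Ricci form never vanishes. We summarize.

\begin{theorem}\label{eternal}
Let $S$ be a compact Sasaki-Einstein manifold of dimension $2n-1$, and let $0<\gamma<n$. Then $\omega(t)$ is a smooth K\"ahler-Ricci flow on $C(S)\times\R$, generated by a gradient shrinking soliton for $t<0$ and by a gradient expanding soliton for $t>0$. No $\omega(t)$ is Ricci-flat, and $\omega(0)$ is a positive multiple of the cone metric $i\p\bp\,r^{2q}$.
\end{theorem}

\section{Shrinking solitons on line bundles over Fano manifolds}

Let $M$, $L$, $k$ and $p$ be as in Theorem \ref{main1}, and take
\[
\gamma=nk/p .
\]
The hypothesis $0<k<p$ says precisely that $0<\gamma<n$.

Suppose that $M$ has a K\"ahler-Einstein metric, with Ricci form $\rho_M$. It induces a Hermitian metric on $K_M=L^{-p}$, and hence on $L^{-k}$. The squared norm $\tau:L^{-k}\to[0,\infty)$ satisfies $i\p\bp\log\tau=\frac kp\rho_M$ off $Z$, where we omit the pull-back from the notation. Define $s=2\log r$ by
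\[
e^{\gamma s}=\tau .
\]
Then $\theta=\rho_M/n$ is a K\"ahler form on $M$ with Ricci form $n\theta$. So $r$ is the radial function of the regular Sasaki-Einstein structure, and section 3 applies to it.

\begin{proposition}\label{extension}
In this situation $\omega(t)$ extends to a smooth K\"ahler-Ricci flow on $L^{-k}\times(-\infty,0)$, consisting of complete gradient shrinking solitons.
\end{proposition}

\begin{proof}
For $t<0$ we have $-b<w<0$. Take absolute values in (\ref{implicit}) and raise both sides to the power $-1/\beta$:
\[
(w+b)\,\big(|w|e^{H(w)}\big)^{-1/\beta}=(q|t|)^{-1/\beta}\,\tau .
\]
The left side is smooth near $w=-b$, and vanishes there with positive derivative. By the inverse function theorem, $w$ is a smooth function of $(\tau,t)$ up to $\tau=0$, where $w=-b$ and $w_\tau>0$. Hence $u=qt/w$ is also smooth up to $\tau=0$, with $u>0$ and $u_\tau>0$ there.

In a local trivialization, $\tau=e^h|z|^2$, where $z$ is the fiber coordinate and $h$ is a function on the base. From $u_s=\gamma\tau u_\tau$ and $\gamma\,\p s=dz/z+\p h$ we get
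\[
\omega(t)=u\,\theta+\gamma^{-1}u_\tau\,e^h\;i\,(dz+z\,\p h)\wedge(d\bar z+\bar z\,\bp h).
\]
This form is smooth and positive definite across $z=0$. The field $\p_s$ is a multiple of the Euler field of the fibers, so it extends as well. The flow equation, (\ref{soliton}) and $\grad u=2\p_s$ hold along $Z$ by continuity.

As $s\to\infty$ we have $w\to0$ and $u\to\infty$. Thus $\sqrt u$ is proper on $L^{-k}$, and $|\grad\sqrt u|^2=\Phi(w)/2<1/2$. So $\omega(t)$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{eternal} with $\gamma=nk/p$ to $C(S)=L^{-k}-Z$. In the regular case, Proposition \ref{extension} gives the extension over $Z$.
\end{proof}

Although the proof does not need it, we record how to recover the notation of \cite{FW}. At $t=\pm\frac12$ put $\sigma=2u/\gamma$ and $\varphi(\sigma)=\frac2\gamma\sigma\,\Phi(\pm\beta/\sigma)$. Then (\ref{ode}) becomes their equation
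\[
\varphi'+(m/\sigma-\mu)\varphi=2p/k\pm2\sigma,\qquad \mu=\mp1/\beta .
\]
For the upper sign, $\varphi\to0$ as $\sigma\to0$. For the lower sign, $\varphi$ is rational and vanishes at $\sigma=\beta/b$, which equals $p/k-1$ by (\ref{ode}) at $w=-b$. These are the conditions that select the solitons of \cite[\S5, \S7]{FW}. For the blow-up of $\mathbb C^2$ we have $n=2$, $\gamma=1$ and $Q(x)=1+2x+2x^2$, so $b=q=1/\sqrt2$; this is the flow of \cite{FIK}.

\section{Complete expanding solitons over $\eta$-Einstein Sasaki manifolds}

Now let $\kappa<0$ and take $c=-\kappa$, so that $\kappa/c=-1$. Fix any $\mu>0$, and define for $x>0$
\[
\varphi(x)=\int_1^x(y/x)^m\,e^{\mu(y-x)}\,(y-1)\,dy .
\]
Then $\varphi(1)=0$ and
\begin{equation}\label{ode2}
\varphi'+(m/x+\mu)\,\varphi=x-1 .
\end{equation}
For $1<y<x$ the integrand is positive, and is bounded both by $(x-1)e^{\mu(y-x)}$ and by $y-1$. Hence
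\begin{equation}\label{bounds}
0<\varphi(x)\le\frac{x-1}\mu,\qquad \varphi(x)\le\frac{(x-1)^2}2\qquad\text{for }x>1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $u(s)$ solve $u'=\varphi(u)$ with $u(0)=2$. By the first bound in (\ref{bounds}), $\int dx/\varphi$ diverges at $1$ and at $\infty$. So $u$ is an increasing diffeomorphism from $\R$ onto $(1,\infty)$, and $\omega=\Omega[u]$ is a K\"ahler form on all of $C(S)$. By (\ref{ode2}),
\[
(\log(u^mu'))'=m\varphi(u)/u+\varphi'(u)=u-1-\mu u' .
\]
Lemma \ref{ansatz} now gives $\rho(\omega)+\omega=i\p\bp(\mu u)$ with $\grad u$ real holomorphic, so $\omega$ is a gradient expanding soliton. Since $S$ is compact, $\log(u-1)$ is proper on $C(S)$. By the second bound in (\ref{bounds}),
\[
|\grad\log(u-1)|^2=\frac{2\varphi(u)}{(u-1)^2}\le1 .
\]
Hence $\omega$ is complete.
\end{proof}

\end{document}
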